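\documentclass[10pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Dg}{\mathcal{D}\gamma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Len}{\mathrm{L}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\injrad}{\mathrm{injrad}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title{Path integrals on manifolds by testing on eigensections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J35, 58J65, 47D06}
\keywords{path integral, geodesic polygon, generalized Laplace operator,
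heat equation, eigensection}

\begin{abstract}
B\"ar and Pf\"affle showed that the heat semigroup of a self-adjoint
generalized Laplace operator on a closed Riemannian manifold is a limit of
integrals over spaces of geodesic polygons.
We give a short proof of their theorem in its full generality.
It consists of one Taylor expansion and one telescoping sum, applied to the
eigensections of the operator.
Neither the heat kernel nor Chernoff's theorem is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a closed Riemannian manifold $M$ consider the \emph{heat equation}
\[
\frac{\partial U}{\partial t}+HU=0,\qquad U(0,\cdot)=u .
\]
In the simplest case $H=\Delta+V$, where $\Delta\ge0$ is the Laplace-Beltrami
operator and $V$ is a function.
Feynman's heuristics describe the solution as an average over the paths
$\gamma$ issuing from $x$, weighted according to their energy $\E(\gamma)$,
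\begin{equation}\label{eq:formal}
U(t,x)=\frac1Z\int\exp\left(-\frac12\E(\gamma)-\int_0^tV(\gamma(s))\,ds\right)
u(\gamma(t))\,\Dg .
\end{equation}
Neither $\Dg$ nor $Z$ has a literal meaning.
Both acquire one if we admit only geodesic polygons subordinate to a fixed
partition of $[0,t]$, and one can then ask what happens as the partition
becomes finer.

Limits of this kind were studied by Inoue and Maeda \cite{IM}.
Andersson and Driver \cite{AD} obtained a rigorous form of \eqref{eq:formal}
for the Laplace-Beltrami operator, and B\"ar and Pf\"affle
\cite[Thm.~3.5]{BP} did so for all self-adjoint generalized Laplace operators
on vector bundles.
When $\Dg$ is the Riemannian product measure on the vertices, a term
$\frac13\int\scal$ has to be added to the exponent.
Their result is Theorem~\ref{thm:main} below.

The proof in \cite{BP} starts from the short time asymptotics of the heat
kernel and passes through six modifications of that kernel.
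These are controlled by the version of Chernoff's theorem \cite{Ch} due to
Smolyanov, von Weizs\"acker and Wittich \cite{SWW}.
Finer heat kernel estimates give convergence of the integral kernels as well,
see \cite{B,L2}.
The simplest earlier argument for vector bundles known to us is that of
Ludewig \cite{L1}.
It concerns a different measure, for which no curvature term occurs, and it
allows $M$ to have a boundary.
It replaces the heat kernel asymptotics by a computation on the tangent bundle,
but it still rests on Chernoff's theorem.
One therefore needs the heat semigroup and its generator on the space of
continuous sections, and one has to check strong continuity and
differentiability of the approximating family.

In the present paper this machinery is removed too.
The polygon integral is a product of operators $W_h$, one for each edge, where
$h$ is the duration of the edge.
A Taylor expansion shows that $\|W_h\|\le e^{ch}$ and that $W_h$ multiplies an
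eigensection with eigenvalue $\lambda$ by $e^{-\lambda h}$, up to an error
$\OO(h^{3/2})$.
Adding up the errors proves the theorem for eigensections, and these span a
dense subspace of the continuous sections.
This density is the only thing we need to know about elliptic operators.
Even the boundedness of $e^{-tH}$ in the supremum norm comes out of the proof.
No cut-off function is needed either, because the long edges and the cut locus
fit into the Taylor remainder.

The individual devices are not new.
The telescoping sum is the classical stability argument of Lax and Richtmyer
\cite{LR}.
Expanding in normal coordinates and taking Gaussian moments is the method of
\cite{SWW} in the scalar case, and integration over the tangent space is used
in \cite{L1}.
Coifman and Lafon \cite{CL} and, for vector fields, Singer and Wu \cite{SW}
use eigenspaces to show that powers of normalized averaging operators converge
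to a heat semigroup in the $L^2$-sense.
Our contribution is the observation that these devices alone give the whole
theorem of \cite{BP}, with uniform convergence and for arbitrary partitions.
Two textbook facts enter the proof, and we recall in the appendix how they are
derived.

\section{Approximate eigenvectors}

\begin{dfn}
A \emph{partition} is a tuple $\T=(t_1,\ldots,t_r)$ of positive numbers.
We put $\sigma_0:=0$ and $\sigma_j:=t_1+\ldots+t_j$, and we call
$\Len(\T):=\sigma_r$ the \emph{length} and $|\T|:=\max_jt_j$ the \emph{mesh} of
$\T$.
For a family of operators $(W_h)_{h>0}$ we write
$W_\T:=W_{t_1}\cdots W_{t_r}$.
\end{dfn}

\begin{lem}\label{lem:telescope}
Let $(W_h)_{h>0}$ be linear operators on a normed space $X$ with
$\|W_h\|\le e^{ch}$ for some $c\ge0$.
Let $\varphi\in X$ and $\lambda\in\R$ satisfy
\[
\|W_h\varphi-e^{-\lambda h}\varphi\|\le Ch^{3/2}\qquad\text{for }0<h\le1 .
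\]
If $|\T_n|\to0$ and $\Len(\T_n)\to t$, then
$W_{\T_n}\varphi\to e^{-\lambda t}\varphi$.
\end{lem}

\begin{proof}
For a partition $\T$ of length $L$ and mesh at most $1$ we have
\[
W_\T\varphi-e^{-\lambda L}\varphi
=\sum_{j=1}^re^{-\lambda(L-\sigma_j)}\,W_{t_1}\cdots W_{t_{j-1}}
\left(W_{t_j}\varphi-e^{-\lambda t_j}\varphi\right).
\]
The norm of this sum is at most
$Ce^{(c+|\lambda|)L}\sum_jt_j^{3/2}\le Ce^{(c+|\lambda|)L}\,L\,|\T|^{1/2}$.
\end{proof}

\section{The main theorem}

\textbf{General assumption.}
Throughout, $M$ is a closed Riemannian manifold of dimension $m$.
Since components can be treated separately, we take $M$ to be connected.
We fix a real or complex vector bundle $E\to M$ with a metric, a metric
connection $\nabla$, and a smooth field $V$ of symmetric endomorphisms, and we
put
\[
H=\nabla^*\nabla+V=-\tr\,\nabla^2+V .
\]
Every formally self-adjoint generalized Laplace operator has this form
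\cite[Prop.~2.5]{BGV}.
The operator $e^{-tH}$ is defined on $L^2(M,E)$ by the spectral theorem.
The symbol $\|\cdot\|$ stands for the supremum norm of sections and for the
associated operator norm, and $\CC_x$ is the cut locus of $x\in M$.

\begin{dfn}
Let $\T$ be a partition of length $L$.
A curve $\gamma:[0,L]\to M$ with vertices $x_j:=\gamma(\sigma_j)$ is a
\emph{geodesic polygon} for $\T$ if, for $j=1,\ldots,r$, we have
$x_j\notin\CC_{x_{j-1}}$ and $\gamma|_{[\sigma_{j-1},\sigma_j]}$ is the shortest
geodesic from $x_{j-1}$ to $x_j$.
The polygons with $x_0=x$ form the space $\PP_x(M,\T)$.
It carries the measure $\Dg:=dx_1\cdots dx_r$, the product of the Riemannian
volume measures.
\end{dfn}

For such a polygon let $\E(\gamma)=\frac12\int_0^L|\dot\gamma|^2\,ds$ be its
energy and let $\tau_s^{s'}:E_{\gamma(s)}\to E_{\gamma(s')}$ be parallel
transport along it.
We abbreviate
\[
V_j(\gamma):=\int_{\sigma_{j-1}}^{\sigma_j}\tau_s^L\,V(\gamma(s))\,\tau_L^s\,ds
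\;\in\End(E_{\gamma(L)}),
\qquad
Z(\T,m):=\prod_{j=1}^r(4\pi t_j)^{m/2},
\]
and define the \emph{polygon integral} of a section $u$ by
\begin{multline}\label{eq:polygon}
I_\T u(x):=\frac1{Z(\T,m)}\int_{\PP_x(M,\T)}
\exp\left(-\frac12\E(\gamma)+\frac13\int_0^L\scal(\gamma(s))\,ds\right)\times\\
\times\tau_L^0\,e^{-V_1(\gamma)}\cdots e^{-V_r(\gamma)}\,u(\gamma(L))\,\Dg .
\end{multline}

\begin{thm}[B\"ar-Pf\"affle]\label{thm:main}
Let $t>0$ and let $(\T_n)$ be any sequence of partitions with $|\T_n|\to0$ and
$\Len(\T_n)\to t$.
Then for every $u\in C^0(M,E)$
\[
I_{\T_n}u\xrightarrow{n\to\infty}e^{-tH}u\qquad\text{uniformly on }M.
\]
\end{thm}

\section{Proof of the main theorem}

We use the following standard facts about the exponential map, see
e.g.~\cite{C}.
The cut locus $\CC_x$ is a null set, and $\exp_x$ maps an open star-shaped set
$D_x\subset T_xM$ diffeomorphically onto $M\setminus\CC_x$.
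The set $D_x$ contains the open ball of radius $\injrad(M)$ and lies in the
ball of radius $\mathrm{diam}(M)$.
For $\xi\in T_xM$ put
\[
J(\xi):=\begin{cases}|\det d_\xi\exp_x|&\text{if }\xi\in D_x,\\
0&\text{otherwise.}\end{cases}
\]
Thus $J$ is a bounded function on $TM$.
The two textbook facts mentioned in the introduction are these.
\begin{enumerate}
\item[(F1)]
$J(\xi)=1-\frac16\ric(\xi,\xi)+\OO(|\xi|^3)$ for
$|\xi|\le\rho:=\frac12\injrad(M)$, uniformly in $x$.
\item[(F2)]
The linear span $\F$ of the smooth eigensections of $H$ is dense in $C^0(M,E)$.
\end{enumerate}

\subsection{Splitting into edges}
For $\xi\in T_xM$ let $c_\xi(s)=\exp_x(s\xi)$, and let
$P_\xi(s):E_{c_\xi(s)}\to E_x$ be parallel transport back along $c_\xi$.
Put
\begin{align*}
G_h(\xi)&:=(4\pi h)^{-m/2}\,e^{-|\xi|^2/4h},\\
A(\xi)&:=\int_0^1P_\xi(s)\left(\tfrac13\scal-V\right)(c_\xi(s))\,
P_\xi(s)^{-1}\,ds\;\in\End(E_x).
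\end{align*}
Then $A$ is smooth and bounded on $TM$, and $A(0)=\frac13\scal(x)-V(x)$.
For $h>0$ define
\[
W_hu(x):=\int_{M\setminus\CC_x}G_h(\xi)\,e^{hA(\xi)}P_\xi(1)\,u(y)\,dy,
\qquad\xi=\exp_x^{-1}(y)\in D_x .
\]
The kernel is bounded and measurable, so $W_h$ acts on the space $X$ of bounded
Borel sections of $E$ with the supremum norm.

\begin{lem}\label{lem:split}
For every partition $\T$ we have $I_\T=W_\T$.
\end{lem}

\begin{proof}
Let $\gamma\in\PP_x(M,\T)$ and $\xi_j:=\exp_{x_{j-1}}^{-1}(x_j)$.
Since $\E(\gamma)=\sum_j|\xi_j|^2/(2t_j)$, we have
\[
G_{t_1}(\xi_1)\cdots G_{t_r}(\xi_r)=Z(\T,m)^{-1}e^{-\E(\gamma)/2}.
\]
Put $S_j:=\frac13\int_{\sigma_{j-1}}^{\sigma_j}\scal(\gamma(s))\,ds$.
Rescaling the parameter of the $j$-th edge gives
$t_jA(\xi_j)=\tau_L^{\sigma_{j-1}}(S_j-V_j)\,\tau_{\sigma_{j-1}}^L$.
As $P_{\xi_j}(1)=\tau_{\sigma_j}^{\sigma_{j-1}}$, it follows that
\[
e^{t_jA(\xi_j)}P_{\xi_j}(1)
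=e^{S_j}\,\tau_L^{\sigma_{j-1}}\,e^{-V_j}\,\tau_{\sigma_j}^L .
\]
In the product over $j=1,\ldots,r$ adjacent parallel transports cancel, leaving
$e^{S_1+\ldots+S_r}\,\tau_L^0\,e^{-V_1}\cdots e^{-V_r}$.
So the integrand of \eqref{eq:polygon}, including the normalization, is the
product of the kernels of $W_{t_1},\ldots,W_{t_r}$ applied to $u(x_r)$.
Fubini's theorem gives the claim.
\end{proof}

\subsection{A single edge}

\begin{lem}\label{lem:edge}
\begin{enumerate}
\item[a)] There is $c\ge0$ such that $\|W_h\|\le e^{ch}$ for all $h>0$.
\item[b)] For each smooth section $u$ there is $C$ such that
$\|W_hu-u+hHu\|\le Ch^{3/2}$ for $0<h\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\tilde u(\xi):=P_\xi(1)\,u(\exp_x\xi)\in E_x$.
The substitution $y=\exp_x\xi$ gives
\begin{equation}\label{eq:tangent}
W_hu(x)=\int_{T_xM}G_h(\xi)\;J(\xi)\,e^{hA(\xi)}\,\tilde u(\xi)\;d\xi .
\end{equation}
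The Gaussian $G_h$ is a probability density with mean $0$ and covariance
$2h\cdot\id$.
Hence, integrated against $G_h$, a linear map gives $0$ and a quadratic
expression $B(\xi,\xi)$ gives $2h\,\tr B$.
By scaling, $(|\xi|+\sqrt h)^3$ gives a constant times $h^{3/2}$.

a) Since $J$ is bounded, (F1) yields $b\ge0$ with $J(\xi)\le1+b|\xi|^2$ on all
of $TM$.
With $a:=\sup|A|$ we get from \eqref{eq:tangent}
\[
\|W_hu\|\le e^{ah}(1+2mbh)\,\|u\|\le e^{(a+2mb)h}\,\|u\| .
\]

b) Let $0<h\le1$.
All $\OO$-terms below are uniform in $x$, $\xi$ and $h$, and all tensors are
evaluated at $x$.
Because $c_\xi$ is a geodesic, the $k$-th derivative of
$s\mapsto P_\xi(s)u(c_\xi(s))$ is
$P_\xi(s)\nabla^k_{\dot c_\xi,\ldots,\dot c_\xi}u$.
For $|\xi|\le\rho$, Taylor's formula therefore gives
\begin{align*}
\tilde u(\xi)&=u+\nabla_\xi u+\tfrac12\nabla^2_{\xi,\xi}u+\OO(|\xi|^3),\\
e^{hA(\xi)}&=\id+h\left(\tfrac13\scal-V\right)+\OO(h|\xi|+h^2).
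\end{align*}
Multiplying these two expansions with (F1) we obtain
\begin{multline}\label{eq:taylor}
J(\xi)\,e^{hA(\xi)}\,\tilde u(\xi)
=u+\nabla_\xi u+\tfrac12\nabla^2_{\xi,\xi}u-\tfrac16\ric(\xi,\xi)\,u\\
+h\left(\tfrac13\scal-V\right)u+\OO\big((|\xi|+\sqrt h)^3\big).
\end{multline}
This holds for $|\xi|>\rho$ as well.
Indeed, the left hand side is bounded and the explicit terms on the right are
$\OO(1+|\xi|^2)$, so in that range each of them is $\OO(|\xi|^3)$.
We may thus insert \eqref{eq:taylor} into \eqref{eq:tangent}, and we find
\begin{align*}
W_hu&=u+h\,\tr\,\nabla^2u-\tfrac h3\scal\cdot u
+h\left(\tfrac13\scal-V\right)u+\OO(h^{3/2})\\
&=u-hHu+\OO(h^{3/2}).\qedhere
\end{align*}
\end{proof}

\subsection{Conclusion of proof}
Let $\varphi$ be a smooth section with $H\varphi=\lambda\varphi$.
Since $1-\lambda h=e^{-\lambda h}+\OO(h^2)$, Lemma~\ref{lem:edge} provides the
hypotheses of Lemma~\ref{lem:telescope}.
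Hence $W_{\T_n}\varphi\to e^{-\lambda t}\varphi=e^{-tH}\varphi$.
By linearity and $\|W_{\T_n}\|\le e^{c\Len(\T_n)}$ we get
\begin{equation}\label{eq:span}
W_{\T_n}v\to e^{-tH}v\quad\text{and}\quad\|e^{-tH}v\|\le e^{ct}\|v\|
\qquad\text{for all }v\in\F .
\end{equation}
Now let $u\in C^0(M,E)$.
By (F2) there are $v_k\in\F$ with $\|v_k-u\|\to0$.
The sections $e^{-tH}v_k$ converge to $e^{-tH}u$ in $L^2$, and by
\eqref{eq:span} they form a Cauchy sequence in the supremum norm.
So $e^{-tH}u$ is continuous and is their uniform limit.
For each $k$ the triangle inequality and \eqref{eq:span} give
\[
\limsup_{n\to\infty}\|W_{\T_n}u-e^{-tH}u\|
\le e^{ct}\|u-v_k\|+\|e^{-tH}v_k-e^{-tH}u\| .
\]
The right hand side tends to $0$ as $k\to\infty$.
In view of Lemma~\ref{lem:split} this proves Theorem~\ref{thm:main}.
\hfill$\Box$

\section{Alternative versions of the main theorem}

The same proof covers variants of the kind treated in \cite[Sec.~5]{BP}.
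Let $\chi:[0,\infty)\to[0,1]$ be a continuous function which equals $1$ near
$0$ and has compact support in $[0,\injrad(M)^2)$.
As before, $\xi_j=\exp_{x_{j-1}}^{-1}(x_j)$.

\begin{thm}
Theorem~\ref{thm:main} remains true after either of the following changes in
\eqref{eq:polygon}.
\begin{enumerate}
\item[a)] For some $\Lambda\in\R$, the coefficient $\frac13$ is replaced by
$\frac{\Lambda+1}6$ and the integrand is multiplied by
$\prod_j\chi(|\xi_j|^2)\,J(\xi_j)^{(\Lambda-1)/2}$.
\item[b)] The term $\frac13\int_0^L\scal(\gamma(s))\,ds$ is replaced by
$\sum_j\frac{t_j}6\big(\scal(x_{j-1})+\scal(x_j)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases the integrand is still a product over the edges, so only
Lemma~\ref{lem:edge} has to be checked.
In case a) the function $J$ in \eqref{eq:tangent} becomes
$\chi(|\xi|^2)J(\xi)^{(\Lambda+1)/2}$, extended by zero.
This is nonnegative, bounded, and equal to
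$1-\frac{\Lambda+1}{12}\ric(\xi,\xi)+\OO(|\xi|^3)$.
The Ricci term now integrates to $-\frac{\Lambda+1}6h\,\scal$, which cancels
the new scalar curvature term in $hA(0)$.
In case b) only $A$ changes.
It stays smooth and bounded and keeps its value at $\xi=0$, and nothing else
about it was used in Lemma~\ref{lem:edge}.
\end{proof}

\appendix

\section{Two standard facts}

\begin{proof}[Proof of \textup{(F1)}]
Let $\eta\in T_xM$ be a unit vector.
In a parallel orthonormal frame along $c_\eta$ we have
$d_{s\eta}\exp_x=Y(s)/s$.
Here the matrix $Y$ solves the Jacobi equation $Y''+KY=0$ with $Y(0)=0$ and
$Y'(0)=\id$, and $K=R(\cdot,\dot c_\eta)\dot c_\eta$.
Hence $Y''(0)=0$ and $Y'''(0)=-K(0)$, so that
$Y(s)/s=\id-\frac{s^2}6K(0)+\OO(s^3)$.
The remainder is uniform for $0<s\le\rho$ because the unit sphere bundle is
compact.
Take determinants and use $\tr K(0)=\ric(\eta,\eta)$.
\end{proof}

\begin{proof}[Proof of \textup{(F2)}]
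We quote two results of basic elliptic theory, see
\cite[Ch.~III, \S\S2 and 5]{LM}.
First, $L^2(M,E)$ has an orthonormal basis of smooth eigensections of $H$.
Second, for an integer $k>m/4$ the elliptic estimate and the Sobolev embedding
give
\[
\|v\|\le C\left(\|v\|_{L^2}+\|H^kv\|_{L^2}\right)
\qquad\text{for all smooth }v .
\]
Let $\Pi_N$ be the orthogonal projection onto the span of the first $N$ basis
elements.
For smooth $u$ we have $H^k(u-\Pi_Nu)=H^ku-\Pi_NH^ku$.
The inequality with $v=u-\Pi_Nu$ then shows that $\Pi_Nu\to u$ uniformly.
Finally, smooth sections are dense in $C^0(M,E)$.
\end{proof}

\end{document}
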